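\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{setting*}{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\mix}{\mu_{\mathrm{mix}}}
\newcommand{\TT}{\mathbf{T}_2}
\newcommand{\TTbar}{\overline{\mathbf{T}}{}_2}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cTbar}{\overline{\mathcal{T}}_2}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CT}{C_{\mathbf{T}_2}}
\newcommand{\CP}{C_{\mathrm{P}}}
\newcommand{\Mbar}{\overline{M}}
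\newcommand{\Dbar}{\overline{D}}

\title[Talagrand's inequality for mixtures]{Talagrand's inequality for mixtures: the optimal constant and a characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a family of probability measures satisfying Talagrand's inequality $\TT$ with constant $C$, whose pairwise $\chi^2$-divergences are at most $M$. Adamczak, Kutek, and Strzelecki proved that every mixture satisfies $\TT$ with constant $C(16+\frac12(2+M)\log(1+M))$. We show that the optimal constant is $C(1+M/4)$, for every $M$. We also obtain $\TT$ when the divergences are only finite on average, or when the total variation distances stay away from $1$. With no assumption on the family, we determine the supremum of the $\TT$ constants of its mixtures up to a factor of $3$. As applications, we prove $\TT$ for Gaussian convolutions of subgaussian measures at the critical variance, and we answer a question of the same authors by showing that the weak inequality $\TTbar^+$ is stable under mixtures.
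\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Goal and motivation}

Talagrand's inequality $\TT$ bounds the quadratic cost of transport to a given measure by the relative entropy. It is equivalent to dimension-free Gaussian concentration \cite{Gozlan} and lies strictly between the Poincar\'e and log-Sobolev inequalities \cite{OV,CG}. Many measures arise as mixtures of simpler ones, so it is useful to know when $\TT$ passes from the components to the mixture, and at what price. Adamczak, Kutek, and Strzelecki \cite{AKS} recently gave a general sufficient condition. We find the optimal constant in their theorem, and then weaken its hypothesis until it becomes necessary.

The rest of this section reviews earlier work and outlines our results. Definitions and precise statements are in Section~\ref{sec:results}, and proofs in Sections~\ref{sec:div}--\ref{sec:weak}. Appendix~\ref{sec:examples} contains the examples showing optimality.

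\subsection{Mixtures}

\begin{setting*}
Let $(E,d)$ be a complete separable metric space and $(\Theta,m)$ a probability space. Let $\{\mu_\theta\}_{\theta\in\Theta}$ be Borel probability measures on $E$, with $\theta\mapsto\mu_\theta(A)$ measurable for each Borel set $A$. The \emph{mixture} with \emph{components} $\mu_\theta$ and \emph{mixing measure} $m$ is
\[
\mix=\int_\Theta\mu_\theta\,dm(\theta).
\]
\end{setting*}

The basic examples are finite convex combinations and convolutions $m*\gamma$, where $\gamma$ is the standard Gaussian measure on $\RR^n$. We write
\begin{equation}\label{eq:M}
M_\Theta=\sup_{\theta,\theta'}\chi^2(\mu_\theta\|\mu_{\theta'}),\qquad
\Mbar=\iint\chi^2(\mu_\theta\|\mu_{\theta'})\,dm(\theta)\,dm(\theta'),
\end{equation}
and $\delta_\Theta=\sup_{\theta,\theta'}\sup_A|\mu_\theta(A)-\mu_{\theta'}(A)|$. The symbol $C_\Theta$ denotes the supremum of the constants of the components in the inequality under discussion.

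\subsection{State of the art}

Madras and Randall \cite{MR} bounded the Poincar\'e constant of a finite mixture in terms of the overlaps of its components. Chafa\"i and Malrieu \cite{CM} and Schlichting \cite{Sch} studied two components in detail. In particular, \cite{Sch} gives the factor $1+M_\Theta/4$ for the Poincar\'e inequality in that case. Chen, Chewi, and Niles-Weed \cite{CCN} proved that the Poincar\'e and log-Sobolev inequalities pass to general mixtures if $\chi^2(\mu_\theta\|\mu_{\theta'})$ belongs to $L^p(m\otimes m)$ for some $p>1$.

For $\TT$ on $\RR^n$, the main result of \cite[Theorem~2.1]{AKS} is
\begin{equation}\label{eq:AKS}
\CT(\mix)\le C_\Theta\Bigl(16+\tfrac12(2+M_\Theta)\log(1+M_\Theta)\Bigr).
\end{equation}
Its proof uses the restricted log-Sobolev inequalities of Gozlan, Roberto, and Samson \cite{GRS}. The same article proves stability of the weak transportation inequality $\TTbar^-$. It leaves open the stability of $\TTbar^+$, even when $M_\Theta<\infty$ \cite[end of Section~2.3]{AKS}.

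Call a measure $m$ on $\RR^n$ with mean $x_0$ \emph{$K$-subgaussian} if $\int e^{\langle\lambda,x-x_0\rangle}dm\le e^{K^2|\lambda|^2/2}$ for all $\lambda\in\RR^n$. By a theorem of Wang and Wang \cite{WW}, $m*\gamma$ satisfies the log-Sobolev inequality, and hence $\TT$, if $K<1$. Block, Jia, Polyanskiy, and Rakhlin \cite[Corollary~1]{BJPR} showed that $\TT$ can fail for every $K>1$. Neither result covers $K=1$.

\subsection{Overview of new results}

Our main result is the sharp form of \eqref{eq:AKS}; see Theorem~\ref{thm:main}.

\begin{maintheorem}[the optimal constant]
On every complete separable metric space,
\[
\CT(\mix)\le C_\Theta\Bigl(1+\frac{M_\Theta}4\Bigr)
\quad\text{and}\quad
\CT(\mix)\le\frac{C_\Theta}{1-\delta_\Theta},
\]
whenever $M_\Theta<\infty$, respectively $\delta_\Theta<1$. Both factors are optimal for all values of $M_\Theta$ and $\delta_\Theta$.
\end{maintheorem}

The second result replaces the supremum by an average, and so reaches the endpoint $p=1$ of the condition in \cite{CCN}; see Theorem~\ref{thm:overlap} and its corollaries.

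\begin{maintheorem}[unbounded divergences]
If $\Mbar<\infty$, then $\CT(\mix)\le4C_\Theta(1+\Mbar)$. Moreover, $m*\gamma$ satisfies $\TT$ for every $1$-subgaussian $m$.
\end{maintheorem}

The third result has no hypothesis on divergences; see Theorems~\ref{thm:char} and~\ref{thm:fixed}.

\begin{maintheorem}[a characterization]
All mixtures of a family on $\RR^n$ satisfy $\TT$ with a common constant if and only if the components do and the measures $\frac12(\mu_\theta+\mu_{\theta'})$ satisfy the Poincar\'e inequality with a common constant. A finite mixture of measures satisfying $\TT$ satisfies $\TT$ if and only if it satisfies the Poincar\'e inequality.
\end{maintheorem}

The last one answers the question from \cite{AKS}; see Theorem~\ref{thm:weak}.

\begin{maintheorem}[weak inequalities]
Each of $\TTbar^+$ and $\TTbar^-$ is stable under mixtures if the weak transport costs between the components are bounded.
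\end{maintheorem}

We work directly with transport costs. The inequality for the components lets us move any measure to a reweighted mixture, at a cost proportional to the entropy lost on the way. This step is related to the coupling in the proof of \cite[Theorem~2.6]{AKS}. For the first two results we iterate it, and a weighted Cauchy--Schwarz inequality sums the costs. Adding transport distances along a dynamics which dissipates entropy is the idea of Otto and Villani \cite{OV}, and Marton \cite{Marton04} used Gibbs samplers to prove transportation inequalities. For links between entropy contraction and log-Sobolev inequalities see \cite{KO,LZ}. Other borrowed ideas are credited where they appear.

\section{Results}\label{sec:results}

\subsection{Basic definitions}

Let $\cP(E)$ be the set of Borel probability measures on $E$, and write $\alpha(u)=\int u\,d\alpha$. Put $\ell(s)=s\log s-s+1$. If $\nu=f\mu$ is a probability measure, then
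\[
H(\nu|\mu)=\Ent_\mu f=\int\ell(f)\,d\mu,\qquad \chi^2(\nu\|\mu)=\int(f-1)^2d\mu.
\]
Both quantities are infinite if $\nu\not\ll\mu$. Let
\[
\cT_2(\alpha,\beta)=\inf\bigl\{\tfrac12\EE\,d(X,Y)^2: X\sim\alpha,\ Y\sim\beta\bigr\}.
\]
We denote by $\CT(\mu)$ the least $C\in[0,\infty]$ such that $\cT_2(\nu,\mu)\le CH(\nu|\mu)$ for all $\nu$ of finite entropy. The measure $\mu$ \emph{satisfies $\TT$} if $\CT(\mu)<\infty$.

On $\RR^n$, $\CP(\mu)$ is the least $C$ such that $\Var_\mu u\le C\mu(|\nabla u|^2)$ for all $u\in C_b^\infty$, the smooth functions which are bounded with all their derivatives. It is well known that $\CP(\mu)\le\CT(\mu)$ \cite{OV,BGL}. Throughout, $Z$ is a standard Gaussian real random variable.

\subsection{The optimal constant}

For $\alpha,\beta\in\cP(E)$ let $S(\alpha,\beta)$ be the least $S$ such that
\begin{equation}\label{eq:S}
|\alpha(u)-\beta(u)|\le S\bigl(\sqrt{\Var_\alpha u}+\sqrt{\Var_\beta u}\bigr)
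\end{equation}
for all bounded Borel functions $u$. Here and below, a least constant is $\infty$ if no finite one exists. Put $S_\Theta=\sup_{\theta,\theta'}S(\mu_\theta,\mu_{\theta'})$.

\begin{theorem}[main result: the optimal constant]\label{thm:main}
Suppose that $C_\Theta=\sup_\theta\CT(\mu_\theta)$ and $S_\Theta$ are finite. Then
\begin{equation}\label{eq:main}
\CT(\mix)\le C_\Theta(1+S_\Theta^2).
\end{equation}
Moreover, for every family,
\begin{equation}\label{eq:Sbounds}
1+S_\Theta^2\le\min\Bigl\{1+\frac{M_\Theta}{4},\ \frac1{1-\delta_\Theta}\Bigr\}.
\end{equation}
For every $M>0$, the supremum of $\CT(\mix)/C_\Theta$ over mixtures with $M_\Theta\le M$ and $0<C_\Theta<\infty$ equals $1+M/4$. For every $\delta\in(0,1)$, the corresponding supremum under $\delta_\Theta\le\delta$ equals $1/(1-\delta)$. Both suprema are approached by two components on the real line.
\end{theorem}

The condition $\delta_\Theta<1$ does not require the components to be mutually absolutely continuous. It can also give much better bounds. If $m$ is supported in a ball of radius $\varrho$ in $\RR^n$, then
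\[
\CT(m*\gamma)\le\frac{1}{\PP(|Z|>\varrho)}\sim\sqrt{\pi/2}\,\varrho\,e^{\varrho^2/2}\qquad(\varrho\to\infty),
\]
whereas \cite[Corollary~2]{CCN} gives $6(4\varrho^2+1)e^{4\varrho^2}$.

\begin{remark}[general costs]
Theorem~2.3 of \cite{AKS} treats costs $c(x)=\sum_ic_0(x_i)$ on $\RR^n$, where $c_0$ is even, convex, of class $C^1$, equal to $t^2/2$ near $0$, and $c_0'$ is concave on $[0,\infty)$. For such $c_0$ the function $\sqrt{c_0(t)}/t$ is nonincreasing on $(0,\infty)$ \cite[Lemma~3.2]{AKS}, so $\sqrt{c_0}$ is subadditive. Hence $\sqrt{2c(x-y)}$ is a complete separable metric, and the inequality $\mathbf T_c$ is $\TT$ for this metric. Thus the factor $16+2(2+M_\Theta)\log(1+M_\Theta)$ in that theorem also improves to $1+M_\Theta/4$.
\end{remark}

\subsection{Unbounded divergences}

Fix $q\in(0,1)$. For $\alpha,\beta\in\cP(E)$ let
\[
V_q(\alpha,\beta)=\inf\{v>0:(\alpha\wedge v\beta)(E)\ge q\}\in[q,\infty],
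\]
where $\wedge$ is the minimum of measures. The infimum is attained when it is finite. Define $U(\theta')$ and its harmonic mean $A_q$ by
\[
U(\theta')=\int V_q(\mu_\theta,\mu_{\theta'})\,dm(\theta),\qquad
\frac1{A_q}=\int\frac{dm(\theta')}{U(\theta')}.
\]
Thus $A_q<\infty$ as soon as $U$ is finite on a set of positive measure.

\begin{theorem}[weighted overlaps]\label{thm:overlap}
Suppose that $C_\Theta=\sup_\theta\CT(\mu_\theta)<\infty$ and $A_q<\infty$ for some $q\in(0,1)$. Put $\kappa=q/\max\{1,A_q\}$. Then
\[
\CT(\mix)\le\frac{2C_\Theta}{1-\sqrt{1-\kappa}}\le\frac{4C_\Theta}{\kappa}.
\]
\end{theorem}

\begin{corollary}\label{cor:average}
If $C_\Theta$ and the average $\Mbar$ from \eqref{eq:M} are finite, then
\[
\CT(\mix)\le4C_\Theta(1+\Mbar).
\]
For every $M>0$, the supremum of $\CT(\mix)/C_\Theta$ over mixtures with $\Mbar\le M$ and $0<C_\Theta<\infty$ is at least $1+M$.
\end{corollary}

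\begin{corollary}[critical Gaussian convolutions]\label{cor:gauss}
Let $m\in\cP(\RR^n)$ and suppose that
\begin{equation}\label{eq:gauss}
\int e^{|x|^2/2-L|x|}\,dm(x)<\infty\quad\text{for some }L\ge0.
\end{equation}
Then $m*\gamma$ satisfies $\TT$. In particular, this holds for every $1$-subgaussian $m$.
\end{corollary}

Together with \cite{BJPR}, this shows that $K$-subgaussianity guarantees $\TT$ for $m*\gamma$ exactly when $K\le1$. The log-Sobolev inequality can fail under \eqref{eq:gauss}, even with $L=0$; see Appendix~\ref{sec:noLSI}.

\subsection{Necessary and sufficient conditions}

In this subsection $E=\RR^n$. Let $\Lambda(\alpha,\beta)$ be the least $\Lambda$ such that
\begin{equation}\label{eq:Lambda}
|\alpha(u)-\beta(u)|\le\sqrt\Lambda\,\bigl(\|\nabla u\|_{L^2(\alpha)}+\|\nabla u\|_{L^2(\beta)}\bigr)
\quad\text{for all }u\in C_b^\infty,
\end{equation}
and put $\Lambda_\Theta=\sup_{\theta,\theta'}\Lambda(\mu_\theta,\mu_{\theta'})$. Estimates of such differences of means are central in \cite{CM,Sch}.

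\begin{theorem}[all mixing measures]\label{thm:char}
For every family $\{\mu_\theta\}_{\theta\in\Theta}$ on $\RR^n$, with $C_\Theta=\sup_\theta\CT(\mu_\theta)$,
\[
\max\{C_\Theta,\Lambda_\Theta\}\le\sup_m\CT(\mix)\le C_\Theta+2\Lambda_\Theta.
\]
Moreover, $\Lambda_\Theta\le2\sup_{\theta,\theta'}\CP\bigl(\frac12(\mu_\theta+\mu_{\theta'})\bigr)$.
\end{theorem}

For a single mixing measure we have the following criterion.

\begin{theorem}[a fixed mixing measure]\label{thm:fixed}
Let $C_\Theta=\sup_\theta\CT(\mu_\theta)$ and $D_\Theta=\sup_{\theta,\theta'}\cT_2(\mu_\theta,\mu_{\theta'})$. Then
\[
\CP(\mix)\le\CT(\mix)\le C_\Theta+D_\Theta+6\,\CP(\mix).
\]
\end{theorem}

A measure satisfying $\TT$ has a finite second moment, so $D_\Theta<\infty$ for every finite family of such measures.

\begin{remark}
The constants in Theorem~\ref{thm:main} are exact. We do not know whether the factor $4$ in Corollary~\ref{cor:average} or the coefficient $2$ in the upper bound of Theorem~\ref{thm:char} can be replaced by $1$. We make no claim of optimality for the constants in Theorems~\ref{thm:overlap} and~\ref{thm:fixed}.
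\end{remark}

\subsection{Weak transportation inequalities}

Let $\cP_1(\RR^n)$ be the set of probability measures with a finite first moment. Following \cite{GRST}, for $\alpha,\beta\in\cP_1(\RR^n)$ put
\[
\cTbar(\beta|\alpha)=\inf\bigl\{\tfrac12\EE\bigl|X-\EE[Y|X]\bigr|^2:X\sim\alpha,\ Y\sim\beta\bigr\}.
\]
A measure $\mu\in\cP_1(\RR^n)$ satisfies $\TTbar^+$ with constant $C$ if $\cTbar(\nu|\mu)\le CH(\nu|\mu)$ for all $\nu\in\cP_1(\RR^n)$. It satisfies $\TTbar^-$ if the same holds with $\cTbar(\mu|\nu)$ on the left.

\begin{theorem}[stability of $\TTbar^\pm$]\label{thm:weak}
Fix a sign $\pm$. Suppose that all $\mu_\theta\in\cP_1(\RR^n)$ satisfy $\TTbar^\pm$ with constant $C_\Theta$ and that
\[
\Dbar_\Theta=\sup_{\theta,\theta'}\cTbar(\mu_\theta|\mu_{\theta'})<\infty.
\]
Then $\mix$ satisfies $\TTbar^\pm$ with constant $C_\Theta+2\Dbar_\Theta$. The coefficient $2$ is optimal for both signs. If $M_\Theta<\infty$, then $\Dbar_\Theta$ is automatically finite, and $\mix$ satisfies $\TTbar^\pm$ with constant
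\[
C_\Theta\bigl(1+\min\{M_\Theta/4,\ 2\log(1+M_\Theta)\}\bigr).
\]
\end{theorem}

For $\TTbar^-$ this improves the constant $\max\{2C_\Theta,4\Dbar_\Theta\}$ of \cite[Theorem~2.6]{AKS}.

\section{Proofs of stability of \texorpdfstring{$\TT$}{T2} under conditions on divergences}\label{sec:div}

\subsection{Preliminaries: three transport costs}\label{sec:prelim}

Our first lemmas apply equally to the three costs
\[
\cT(\nu,\mu)=\cT_2(\nu,\mu),\qquad \cT(\nu,\mu)=\cTbar(\nu|\mu),\qquad \cT(\nu,\mu)=\cTbar(\mu|\nu).
\]
For the last two, all measures, including $\mix$, are assumed to lie in $\cP_1(\RR^n)$. Let $C_{\cT}(\mu)$ be the best constant in $\cT(\nu,\mu)\le CH(\nu|\mu)$.

Each cost is a supremum of functionals $(\nu,\mu)\mapsto\nu(u)+\mu(v)$. For $\cT_2$ this is Kantorovich duality, with $u,v$ bounded and continuous \cite[Theorem~5.10]{Villani}. For the weak costs, $u,v$ are Lipschitz. Indeed, by \cite[Theorem~2.11]{GRST},
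\[
\cTbar(\beta|\alpha)=\sup_\varphi\{\alpha(Q_1\varphi)-\beta(\varphi)\},
\qquad Q_t\varphi(x)=\inf_y\Bigl\{\varphi(y)+\frac{|x-y|^2}{2t}\Bigr\},
\]
where $\varphi$ ranges over convex Lipschitz functions bounded from below. Two properties follow at once.

\begin{enumerate}
\item[(P1)] \emph{Convexity.} If $\cT(\alpha_\theta,\beta_\theta)\le h(\theta)$ with $h$ measurable, then $\cT(\int\alpha_\theta\,dm',\int\beta_\theta\,dm')\le\int h\,dm'$ for any probability measure $m'$.
\item[(P2)] \emph{Semicontinuity.} In each argument, $\cT$ is lower semicontinuous along sequences which converge in total variation and are dominated by a fixed finite measure (with a finite first moment, for the weak costs).
\end{enumerate}

In addition, $\sqrt{\cT}$ satisfies the triangle inequality. This is classical for $\cT_2$. For the weak costs, glue two couplings into a Markov chain $X,Y,W$ and apply the triangle and Jensen inequalities in $L^2$ to
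\[
X-\EE[W|X]=\bigl(X-\EE[Y|X]\bigr)+\EE\bigl[Y-\EE[W|Y]\bigm|X\bigr].
\]
With the Cauchy--Schwarz inequality we obtain the third property.

\begin{enumerate}
\item[(P3)] \emph{Chaining.} If $\cT(\alpha_k,\alpha_{k+1})\le B_kx_k$ with $B_k,x_k\ge0$ for $0\le k<N$, then $\cT(\alpha_0,\alpha_N)\le(\sum_kB_k)(\sum_kx_k)$.
\end{enumerate}

We will also use Taylor's formula
\begin{equation}\label{eq:taylor}
\ell(s)=(s-1)^2\int_0^1\frac{1-t}{1+t(s-1)}\,dt,\qquad s\ge0.
\end{equation}

\subsection{Lemmas}

From now on $\mu=\mix$ and $C=\sup_\theta C_{\cT}(\mu_\theta)<\infty$. Let $\pi(d\theta,dx)=m(d\theta)\mu_\theta(dx)$, and let $\cG$ be the set of bounded probability densities with respect to $m$. For $g\in\cG$ put
\[
\mu^g=\int g(\theta)\mu_\theta\,dm(\theta),
\]
so that $\mu^g\le\|g\|_\infty\mu$. Let $R$ be the least constant such that
\[
\cT(\mu^g,\mu)\le R\Ent_mg\quad\text{for all }g\in\cG.
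\]

\begin{lemma}\label{lem:step}
Let $F$ be a bounded probability density with respect to $\pi$. Let $\nu$ be the marginal of $F\pi$ on $E$, and let $g(\theta)=\int F(\theta,x)\,d\mu_\theta(x)$. Then
\begin{equation}\label{eq:step}
\cT(\nu,\mu^g)\le C(\Ent_\pi F-\Ent_mg).
\end{equation}
Consequently, $C_{\cT}(\mu)\le C+R$.
\end{lemma}

\begin{proof}
Where $g(\theta)>0$, put $\nu_\theta=F(\theta,\cdot)\mu_\theta/g(\theta)$. Then $\nu=\int\nu_\theta\,g\,dm$. By (P1),
\[
\cT(\nu,\mu^g)\le C\int H(\nu_\theta|\mu_\theta)\,g\,dm=C(\Ent_\pi F-\Ent_mg).
\]

If $\nu=f\mu$ with $f$ bounded, take $F(\theta,x)=f(x)$, so that $\Ent_\pi F=H(\nu|\mu)$. Now \eqref{eq:step}, the definition of $R$, and (P3) give $\cT(\nu,\mu)\le(C+R)H(\nu|\mu)$. For a general $\nu=f\mu$ of finite entropy, apply this to $\nu_N=(f\wedge N)\mu/\mu(f\wedge N)$. We have $\nu_N\le2\nu$ for large $N$, $\nu_N\to\nu$ in total variation, and $H(\nu_N|\mu)\to H(\nu|\mu)$. It remains to use (P2).
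\end{proof}

All our upper bounds are obtained by estimating $R$.

\begin{lemma}\label{lem:iterate}
Let $B\ge0$ and $r\in(0,1)$. Suppose that for each $g\in\cG$ there is $\tilde g\in\cG$ with $\|\tilde g\|_\infty\le\|g\|_\infty$, $\Ent_m\tilde g\le r\Ent_mg$, and
\[
\cT(\mu^g,\mu^{\tilde g})\le B(r\Ent_mg-\Ent_m\tilde g).
\]
Then $R\le Br/(1-r)$.
\end{lemma}

\begin{proof}
Put $g_0=g$, $g_{k+1}=\tilde g_k$, and $h_k=\Ent_mg_k$. Then
\[
\cT(\mu^{g_k},\mu^{g_{k+1}})\le Br^{k+1}\cdot\Bigl(\frac{h_k}{r^k}-\frac{h_{k+1}}{r^{k+1}}\Bigr).
\]
The terms in parentheses are nonnegative and telescope. By (P3), $\cT(\mu^g,\mu^{g_N})\le\frac{Br}{1-r}h_0$ for every $N$. Since $h_N\to0$, Pinsker's inequality shows that $\mu^{g_N}\to\mu$ in total variation. As $\mu^{g_N}\le\|g\|_\infty\mu$, (P2) completes the proof.
\end{proof}

The next lemma is a strong data processing inequality. The passage from variance to entropy is classical \cite{AG,CRS}, and it is known that contraction coefficients are determined by pairs of inputs \cite{OP}. We give a direct proof of the form we need.

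\begin{lemma}\label{lem:sdpi}
If $S=S_\Theta<\infty$, then $H(\mu^g|\mu)\le\frac{S^2}{1+S^2}\Ent_mg$ for all $g\in\cG$.
\end{lemma}

\begin{proof}
Let $f$ be a bounded nonnegative version of $d\mu^g/d\mu$. Fix $t\in[0,1)$ and put $g_t=1+t(g-1)$ and $f_t=1+t(f-1)$, so that $\mu^{g_t}=f_t\mu$. Define
\[
I=\int\frac{(f-1)^2}{f_t}\,d\mu,\qquad J=\int\frac{(g-1)^2}{g_t}\,dm.
\]
By \eqref{eq:taylor} it suffices to prove $I\le\frac{S^2}{1+S^2}J$.

The bounded function $u=(f-1)/f_t$ has mean $0$ and variance $I$ under $\mu^{g_t}$. Put $a(\theta)=\mu_\theta(u)$ and $\sigma(\theta)^2=\Var_{\mu_\theta}u$. Then $\int ag_t\,dm=0$ and
\[
I=I_1+I_2,\qquad I_1=\int a^2g_t\,dm,\quad I_2=\int\sigma^2g_t\,dm.
\]
By \eqref{eq:S}, any two of the intervals $[a(\theta)-S\sigma(\theta),a(\theta)+S\sigma(\theta)]$ intersect. Hence all of them contain a common point $a_*$, and
\[
I_1\le\int(a-a_*)^2g_t\,dm\le S^2I_2.
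\]
Thus $I_1\le\frac{S^2}{1+S^2}I$. Finally,
\[
I=\int u(f-1)\,d\mu=\int a(g-1)\,dm\le\sqrt{I_1J},
\]
and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

We prove \eqref{eq:main} for each of the three costs. Suppose that $\eta\in(0,1)$ satisfies
\begin{equation}\label{eq:eta}
H(\mu^g|\mu)\le\eta\Ent_mg\quad\text{for all }g\in\cG.
\end{equation}
Given $g\in\cG$, let $f=d\mu^g/d\mu$, chosen with values in $[0,\|g\|_\infty]$, and put $\tilde g(\theta)=\mu_\theta(f)$. By Jensen's inequality, $\Ent_m\tilde g\le\Ent_\mu f\le\eta\Ent_mg$. By \eqref{eq:step} with $F(\theta,x)=f(x)$,
\[
\cT(\mu^g,\mu^{\tilde g})\le C(\eta\Ent_mg-\Ent_m\tilde g).
\]
Lemma~\ref{lem:iterate} gives $R\le C\eta/(1-\eta)$, and then Lemma~\ref{lem:step} gives
\[
C_{\cT}(\mu)\le\frac{C}{1-\eta}.
\]
By Lemma~\ref{lem:sdpi}, \eqref{eq:eta} holds for every $\eta\in(S_\Theta^2/(1+S_\Theta^2),1)$. This proves \eqref{eq:main}.

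We turn to \eqref{eq:Sbounds}. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\alpha(u)-\beta(u)|\le\sqrt{\chi^2(\alpha\|\beta)\Var_\beta u}.
\end{equation}
If both divergences between $\alpha$ and $\beta$ are at most $M$, add \eqref{eq:CS} to the same inequality with $\alpha$ and $\beta$ exchanged. This yields $S(\alpha,\beta)\le\sqrt M/2$.

If the total variation distance of $\alpha$ and $\beta$ is $\delta<1$, let $\rho=(\alpha\wedge\beta)/(1-\delta)$. This probability measure has density at most $1/(1-\delta)$ with respect to both $\alpha$ and $\beta$. Hence $\chi^2(\rho\|\alpha)$ and $\chi^2(\rho\|\beta)$ are at most $\delta/(1-\delta)$. Applying \eqref{eq:CS} to $(\rho,\alpha)$ and $(\rho,\beta)$ and adding, we get $S(\alpha,\beta)^2\le\delta/(1-\delta)$.

Optimality is proved in Appendix~\ref{sec:sharp}.\qed

\subsection{Proof of Theorem~\ref{thm:overlap} and its corollaries}

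\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Here $\cT=\cT_2$. The statement depends only on the image of $m$ under $\theta\mapsto\mu_\theta$. We may therefore take for $\Theta$ the closed subset $\{\alpha:\CT(\alpha)\le C\}$ of $\cP(E)$, which is a Polish space.

\textsc{Step 1:} A coupling. Let
\[
\sigma_{\theta,\theta'}=\mu_\theta\wedge V_q(\mu_\theta,\mu_{\theta'})\mu_{\theta'},
\]
with $\sigma_{\theta,\theta'}=0$ where $V_q$ is infinite. This is a measurable kernel, since Radon--Nikodym derivatives of kernels on a Polish space have jointly measurable versions. Put $w(\theta')=\min\{1,A_q\}/U(\theta')$, with $w=0$ where $U=\infty$. Then $\int w\,dm=1/\max\{1,A_q\}\le1$. Consider the measure
\[
\Xi(d\theta,d\theta',dx)=w(\theta')\,m(d\theta)\,m(d\theta')\,\sigma_{\theta,\theta'}(dx).
\]
Its $(\theta,x)$-marginal $\Xi_1$ is at most $\pi$, because $\sigma_{\theta,\theta'}\le\mu_\theta$ and $\int w\,dm\le1$. Its $(\theta',x)$-marginal $\Xi_2$ is at most $\pi$, because $\sigma_{\theta,\theta'}\le V_q\mu_{\theta'}$ and $wU\le1$.

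The nonnegative measures $\pi-\Xi_1$ and $\pi-\Xi_2$ have the same marginal on $E$. Glue them along $x$ and add the result to $\Xi$. We obtain the law of a triple $(\Phi,\Phi',X)$ with
\[
(\Phi,X)\sim\pi,\qquad(\Phi',X)\sim\pi.
\]
Since $\sigma_{\theta,\theta'}(E)\ge q$ whenever $V_q$ is finite, the law of $(\Phi,\Phi')$ dominates $\kappa\,m\otimes m_*$, where $m_*=wm/\int w\,dm$. So this law equals
\begin{equation}\label{eq:doeblin}
\kappa\,m\otimes m_*+(1-\kappa)\Gamma
\end{equation}
for a probability measure $\Gamma$ whose first marginal is $m$.

\textsc{Step 2:} Iteration. Given $g\in\cG$, define $F$ and $\tilde g$ by
\[
F(\Phi',X)=\EE[g(\Phi)|\Phi',X],\qquad\tilde g(\Phi')=\EE[g(\Phi)|\Phi'].
\]
Both are bounded by $\|g\|_\infty$. The marginals of $F\pi$ are $\tilde gm$ and $\mu^g$, and $\Ent_\pi F\le\Ent_mg$ by Jensen's inequality. Write $h=\Ent_mg$ and $\tilde h=\Ent_m\tilde g$. By \eqref{eq:step},
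\[
\cT_2(\mu^g,\mu^{\tilde g})\le C(h-\tilde h).
\]

Let $m_0$ and $m_1$ be the second marginals of $\Gamma$ and of $g(\theta)\Gamma(d\theta,d\theta')$. By \eqref{eq:doeblin},
\[
m=\kappa m_*+(1-\kappa)m_0,\qquad\tilde gm=\kappa m_*+(1-\kappa)m_1.
\]
Joint convexity of relative entropy and data processing give
\[
\tilde h\le(1-\kappa)H(m_1|m_0)\le(1-\kappa)h.
\]
Put $r=\sqrt{1-\kappa}$. The inequality $\tilde h\le r^2h$ is equivalent to $h-\tilde h\le\frac{1+r}{r}(rh-\tilde h)$. Hence Lemma~\ref{lem:iterate} applies with $B=C(1+r)/r$, and $R\le C(1+r)/(1-r)$. By Lemma~\ref{lem:step},
\[
\CT(\mu)\le\frac{2C}{1-r}=\frac{2C(1+r)}{\kappa}\le\frac{4C}\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:average}]
Integrating the inequality $s\wedge v\ge s-s^2/(4v)$, with $s=d\alpha/d\beta$, against $\beta$ shows that
\[
V_q(\alpha,\beta)\le\frac{1+\chi^2(\alpha\|\beta)}{4(1-q)}.
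\]
The harmonic mean is at most the arithmetic mean, so $A_q\le(1+\Mbar)/(4(1-q))$.

If $\Mbar\ge1$, take $q=1/2$. Then $\kappa\ge1/(1+\Mbar)$, which gives the claim. If $\Mbar\le1$, put $y=\sqrt{1+\Mbar}\in[1,\sqrt2]$ and $q=1-y^2/4$. Then $A_q\le1$, $\kappa=q$, and Theorem~\ref{thm:overlap} gives the factor $4/(2-y)$. This is at most $4y^2$, because
\[
y^2(2-y)-1=(y-1)(1+y-y^2)\ge0.
\]
The lower bound is proved in Appendix~\ref{sec:sharp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
The components $\mu_\theta=\gamma(\cdot-\theta)$ satisfy $\TT$ with constant $1$ \cite{Talagrand}. Choose $\varrho>0$ such that $m(\{|\theta'|\le\varrho\})>0$, and put $L'=L+\varrho$ and $q=\PP(Z\le-L')$.

Let $s=|\theta-\theta'|$. Under $\mu_\theta$, the function $\log(d\mu_\theta/d\mu_{\theta'})$ has the law of $s^2/2+sZ$. Hence $d\mu_\theta/d\mu_{\theta'}\le e^{s^2/2-L's}$ on a set of $\mu_\theta$-measure at least $q$, and so $V_q(\mu_\theta,\mu_{\theta'})\le e^{s^2/2-L's}$. For $|\theta'|\le\varrho$,
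\[
\frac{s^2}2-L's\le\frac{(|\theta|+\varrho)^2}2-L'(|\theta|-\varrho)=\frac{|\theta|^2}2-L|\theta|+\frac{\varrho^2}2+L'\varrho.
\]
By \eqref{eq:gauss}, $U(\theta')<\infty$ for all such $\theta'$, and Theorem~\ref{thm:overlap} applies.

Now let $m$ be $1$-subgaussian. After a translation it is centered, and then
\[
\iint\frac{e^{\langle\lambda,x\rangle-|\lambda|^2/2}}{(1+|\lambda|)^{n+1}}\,dm(x)\,d\lambda\le\int\frac{d\lambda}{(1+|\lambda|)^{n+1}}<\infty.
\]
Restricting the integral on the left to $|\lambda-x|\le1$ shows that $e^{|x|^2/2}(2+|x|)^{-n-1}$ is $m$-integrable. So \eqref{eq:gauss} holds with $L=1$.
\end{proof}

\section{Proofs of the necessary and sufficient conditions}\label{sec:char}

\subsection{Preliminaries: paths of mixing measures}

In this section $E=\RR^n$ and $\cT=\cT_2$. We use the Hamilton--Jacobi method of \cite{BGL}. Let $\mathcal H$ be the set of $\psi\in C_b^\infty([0,1]\times\RR^n)$ with $\partial_t\psi+\frac12|\nabla\psi|^2\le0$. For $\psi\in\mathcal H$ write $\psi_t=\psi(t,\cdot)$ and
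\[
a_t(\theta)=\mu_\theta(\psi_t),\qquad b_t(\theta)=\mu_\theta(|\nabla\psi_t|^2).
\]

\begin{lemma}\label{lem:path}
Let $(g_t)_{t\in[0,1]}$ be a path in $\cG$, of class $C^1$ in the supremum norm, with $g_0=1$ and $g_1=g$. Then
\[
\cT_2(\mu^g,\mu)\le\sup_{\psi\in\mathcal H}\int_0^1\!\!\int_\Theta\bigl(\dot g_ta_t-\tfrac12g_tb_t\bigr)\,dm\,dt.
\]
\end{lemma}

\begin{proof}
By Kantorovich duality, $\cT_2(\mu^g,\mu)$ is the supremum of $\mu^g(Q_1\varphi)-\mu(\varphi)$ over bounded Lipschitz functions $\varphi$. The function $Q_t\varphi(x)$ is bounded and Lipschitz on $[0,\infty)\times\RR^n$, and solves $\partial_tQ_t\varphi+\frac12|\nabla Q_t\varphi|^2=0$ almost everywhere \cite[Section~3.3.2]{Evans}. Mollify it in $(t,x)$, using only positive shifts in $t$. By Jensen's inequality the mollifications belong to $\mathcal H$, and they converge uniformly. So it suffices to bound $\mu^g(\psi_1)-\mu(\psi_0)$ for $\psi\in\mathcal H$. For this, integrate
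\[
\frac{d}{dt}\int g_ta_t\,dm\le\int\bigl(\dot g_ta_t-\tfrac12g_tb_t\bigr)\,dm.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}

Let $K=\sup_m\CT(\mix)$. Taking for $m$ a Dirac mass gives $K\ge C_\Theta$. Next, let $\alpha,\beta$ be two components and $p\in(0,1)$. The variance of $u$ under $(1-p)\alpha+p\beta$ is at least $p(1-p)(\alpha(u)-\beta(u))^2$. Therefore
\[
(\alpha(u)-\beta(u))^2\le\CP\bigl((1-p)\alpha+p\beta\bigr)\Bigl(\frac{\alpha(|\nabla u|^2)}{p}+\frac{\beta(|\nabla u|^2)}{1-p}\Bigr).
\]
Bounding the Poincar\'e constant by $K$ and minimizing over $p$ gives $\Lambda_\Theta\le K$. The choice $p=1/2$ gives the last assertion of the theorem.

For the upper bound, assume that $C_\Theta$ and $\Lambda=\Lambda_\Theta$ are finite. By Lemma~\ref{lem:step} it suffices to prove $R\le2\Lambda$. Take $g\in\cG$, not almost everywhere equal to $1$. We join $1$ to $\sqrt g$ by an arc of a great circle in $L^2(m)$. Let $\omega\in(0,\pi/2)$ be given by $\cos\omega=\int\sqrt g\,dm$, and write
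\[
\sqrt g=\cos\omega+\xi\sin\omega,\qquad\int\xi\,dm=0,\quad\int\xi^2dm=1.
\]
Put $z_t=\cos(t\omega)+\xi\sin(t\omega)$ and $g_t=z_t^2$. Then $g_t\in\cG$, $\int\dot g_t\,dm=0$, and $\int\dot z_t^2\,dm=\omega^2$.

Fix $\psi\in\mathcal H$ and $t$. By \eqref{eq:Lambda}, any two of the intervals with centers $a_t(\theta)$ and radii $\sqrt{\Lambda b_t(\theta)}$ intersect, so they have a common point $a_*$. Hence
\begin{align*}
\int\bigl(\dot g_ta_t-\tfrac12g_tb_t\bigr)\,dm
&=\int\bigl(2z_t\dot z_t(a_t-a_*)-\tfrac12z_t^2b_t\bigr)\,dm\\
&\le\int\bigl(2|z_t\dot z_t|\sqrt{\Lambda b_t}-\tfrac12z_t^2b_t\bigr)\,dm
\le2\Lambda\int\dot z_t^2\,dm.
\end{align*}
By Lemma~\ref{lem:path}, $\cT_2(\mu^g,\mu)\le2\Lambda\omega^2$. Finally, Jensen's inequality for the measure $gm$ gives
\[
\Ent_mg\ge-2\log\int\sqrt g\,dm=-2\log\cos\omega\ge\omega^2.
\]
Thus $R\le2\Lambda$.\qed

\subsection{Proof of Theorem~\ref{thm:fixed}}

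Only the upper bound needs a proof. We may assume that $C_\Theta$, $D=D_\Theta$, and $P=\CP(\mu)$ are finite. We first show that
\begin{equation}\label{eq:variance}
\cT_2(\mu^g,\mu)\le2P\Var_mg,\qquad g\in\cG.
\end{equation}
This is a version of a known transportation--variance inequality \cite{Peyre,Liu}. Take $g_t=1+(2t-t^2)(g-1)$, so that $g_t\ge(1-t)^2$ and $\dot g_t=2(1-t)(g-1)$. For $\psi\in\mathcal H$ put $\beta_t=\int b_t\,dm$. Since $\Var_ma_t\le\Var_\mu\psi_t\le P\beta_t$,
\[
\int\bigl(\dot g_ta_t-\tfrac12g_tb_t\bigr)\,dm\le2(1-t)\sqrt{P\beta_t\Var_mg}-\tfrac12(1-t)^2\beta_t\le2P\Var_mg.
\]
Lemma~\ref{lem:path} now gives \eqref{eq:variance}.

Next we truncate, in the spirit of Cattiaux and Guillin \cite{CG}. For $g\in\cG$ let
\[
\varepsilon=\int(g-e)_+\,dm,\qquad g'=g\wedge e+\varepsilon\in\cG.
\]
If $\varepsilon>0$, then $\mu^{g'}$ arises from $\mu^g$ by replacing $\varepsilon\mu^{(g-e)_+/\varepsilon}$ with $\varepsilon\mu$. By (P1), the cost between any two mixtures of the family is at most $D$. Hence
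\[
\cT_2(\mu^g,\mu^{g'})\le D\varepsilon.
\]
By \eqref{eq:taylor}, $\ell(s)/(s-1)^2$ is decreasing. Since $\ell(e)=1$ and $(e-1)^2<3$, we have $(s-1)^2\le3\ell(s)$ on $[0,e]$. So \eqref{eq:variance} gives
\[
\cT_2(\mu^{g'},\mu)\le2P\int(g\wedge e-1)^2dm\le6P\int\ell(g\wedge e)\,dm.
\]
By convexity and $\ell'(e)=1$, we have $\ell(s\wedge e)+(s-e)_+\le\ell(s)$. Therefore (P3) yields $R\le D+6P$, and Lemma~\ref{lem:step} completes the proof.\qed

\section{Proof of stability of weak transportation inequalities}\label{sec:weak}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Write $D=\Dbar_\Theta$. From $\EE|X|\le\EE|X-\EE[Y|X]|+\EE|Y|$ we see that the first moments of any two components differ by at most $\sqrt{2D}$. Hence $\mu\in\cP_1(\RR^n)$, and Section~\ref{sec:prelim} applies.

For $t\in[0,1]$ and $\alpha,\beta\in\cP_1(\RR^n)$,
\begin{equation}\label{eq:tsquare}
\cTbar\bigl((1-t)\alpha+t\beta\bigm|\alpha\bigr)\le t^2\,\cTbar(\beta|\alpha).
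\end{equation}
Indeed, given a coupling $(X,Y)$ of $\alpha$ and $\beta$, let $Y'$ equal $Y$ with probability $t$ and $X$ otherwise, using an independent coin. Then $X-\EE[Y'|X]=t(X-\EE[Y|X])$.

We now use Marton's coupling \cite{Marton96}, as in \cite{AKS}, but in both directions. Let $g_1,g_2\in\cG$ be distinct elements of $L^1(m)$. Let $\beta$ be the mixture whose mixing density is proportional to $(g_2-g_1)_+$. Put $t(\theta)=(g_1-g_2)_+/g_1$, with $t=0$ where $g_1=0$. Then
\[
\mu^{g_2}=\int\bigl((1-t(\theta))\mu_\theta+t(\theta)\beta\bigr)g_1(\theta)\,dm(\theta).
\]
By (P1), $\cTbar(\beta|\mu_\theta)\le D$ for all $\theta$. Using \eqref{eq:tsquare} and (P1) again, we get
\[
\cTbar(\mu^{g_2}|\mu^{g_1})\le D\int\frac{(g_1-g_2)_+^2}{g_1}\,dm.
\]
By \eqref{eq:taylor}, $\ell(s)\ge(s-1)^2/(2\max\{1,s\})$. Taking $(g_1,g_2)=(1,g)$ and then $(g_1,g_2)=(g,1)$, we obtain
\[
\cTbar(\mu^g|\mu)\le2D\Ent_mg,\qquad\cTbar(\mu|\mu^g)\le2D\Ent_mg.
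\]
Thus $R\le2D$ for both weak costs, and Lemma~\ref{lem:step} gives the constant $C_\Theta+2D$.

If $M_\Theta<\infty$, then $H(\mu_\theta|\mu_{\theta'})\le\log(1+M_\Theta)$ by Jensen's inequality. Hence $D\le C_\Theta\log(1+M_\Theta)$, for either sign. The bound $C_\Theta(1+M_\Theta/4)$ was proved for all three costs in Section~\ref{sec:proofmain}.

For optimality take the components $\delta_0,\delta_1$ on $\RR$, so that $C_\Theta=0$ and $D=1/2$. Their mixtures are the Bernoulli laws $\beta_p$. If $X\sim\beta_s$ and $Y\sim\beta_{s'}$ with $s'<s$, then $\EE[Y|X=1]\le s'/s$. Hence
\[
\cTbar(\beta_{s'}|\beta_s)\ge\frac{(s-s')^2}{2s}.
\]
On the other hand, $H(\beta_{p'}|\beta_p)\sim(p'-p)^2/(2p(1-p))$ as $p'\to p$. Letting $p'\uparrow p$ for $\TTbar^+$ and $p'\downarrow p$ for $\TTbar^-$, we see that both constants of $\beta_p$ are at least $1-p$. As $p\to0$, this lower bound tends to $1=2D$.
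\end{proof}

\appendix

\section{Examples}\label{sec:examples}

\subsection{Optimality of the constants}\label{sec:sharp}

Let $\lambda$ be the uniform measure on $[0,1]$. For $p,\tau\in(0,1)$ put
\[
\rho_{p,\tau}=(1-\tau)\bigl((1-p)\delta_0+p\delta_1\bigr)+\tau\lambda.
\]

\begin{lemma}\label{lem:example}
We have
\[
\frac{(1-\tau)p(1-p)}{\tau}\le\CT(\rho_{p,\tau})\le\frac{p(1-p)}{\tau}+2.
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho_{p,\tau}$. For $\epsilon>0$ choose $u\in C_b^\infty$ with $u(0)=0$, $u(1)=1$, $u'(0)=u'(1)=0$, and $\int_0^1u'^2\le1+\epsilon$. Then $\Var_\rho u\ge(1-\tau)p(1-p)$ and $\rho(u'^2)\le\tau(1+\epsilon)$. The lower bound follows from $\CP\le\CT$.

For the upper bound take $\nu\ll\rho$, $\nu\ne\rho$. Let $F$ and $G$ be the distribution functions of $\rho$ and $\nu$, and put $s=\sup_{[0,1)}|F-G|$. Let $X=F^{-1}(T)$ and $Y=G^{-1}(T)$ with $T$ uniform on $(0,1)$. Then $\EE|X-Y|=\int_0^1|F-G|\le s$.

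We claim that $|X-Y|\le s/\tau$. If $X\le y<Y$, then $G(y)<T\le F(X)\le F(y)-\tau(y-X)$, so $\tau(y-X)\le s$. If $Y\le y<X$, then $F(Y)+\tau(y-Y)\le F(y)<T\le G(Y)$, so $\tau(y-Y)\le s$. This proves the claim. As also $|X-Y|\le1$,
\[
\cT_2(\nu,\rho)\le\frac{s^2}{2\max\{s,\tau\}}.
\]

For $x\in[0,1)$, data processing for the partition $\{[0,x],(x,1]\}$ gives
\[
H(\nu|\rho)\ge\int_{F(x)}^{G(x)}\frac{G(x)-r}{r(1-r)}\,dr.
\]
In this integral $|r-(1-p)|\le\tau+s$, so $r(1-r)\le p(1-p)+\tau+s$. Taking the supremum over $x$, we obtain
\[
H(\nu|\rho)\ge\frac{s^2}{2(p(1-p)+\tau+s)}.
\]
Dividing the two estimates gives the upper bound.
\end{proof}

\emph{The factor $1+M/4$.} Given $M>0$, choose $p$ with $(1-2p)^2/(p(1-p))=M$. The components $\rho_{p,\tau}$ and $\rho_{1-p,\tau}$ have $M_\Theta=(1-\tau)M$, and their mixture with equal weights is $\rho_{1/2,\tau}$. By Lemma~\ref{lem:example}, as $\tau\to0$,
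\[
\frac{\CT(\mix)}{C_\Theta}\to\frac1{4p(1-p)}=1+\frac M4.
\]

\emph{The factor $1/(1-\delta)$.} Fix $p\in(0,\delta)$ and mix $\rho_{p,\tau}$ with its reflection about $0$, with equal weights. Then $\delta_\Theta=1-(1-\tau)(1-p)\le\delta$ for small $\tau$. Test the Poincar\'e inequality with an odd function which on $[0,1]$ is as in the proof of Lemma~\ref{lem:example}. This gives $\CT(\mix)\ge(1-\tau)p/\tau$. Hence
\[
\liminf_{\tau\to0}\frac{\CT(\mix)}{C_\Theta}\ge\frac1{1-p},
\]
and we let $p\uparrow\delta$. This completes the proof of Theorem~\ref{thm:main}.

\emph{The lower bound in Corollary~\ref{cor:average}.} Fix $M'\in(0,M)$ and a small $\epsilon>0$. Put $p_0=\epsilon$, $p_1=1-\sqrt\epsilon$, $v_i=p_i(1-p_i)$, and $w=M'\epsilon$. Mix $\rho_{p_0,\tau v_0}$ and $\rho_{p_1,\tau v_1}$ with weights $1-w$ and $w$. The mixture is again of the form $\rho_{p',\tau'}$. Let $\bar p=(1-w)p_0+wp_1$. As $\tau\to0$, Lemma~\ref{lem:example} and a direct computation give
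\[
\frac{\CT(\mix)}{C_\Theta}\to\frac{\bar p(1-\bar p)}{(1-w)v_0+wv_1},\qquad
\Mbar\to w(1-w)(p_1-p_0)^2\Bigl(\frac1{v_0}+\frac1{v_1}\Bigr).
\]
As $\epsilon\to0$, these limits tend to $1+M'$ and $M'$, respectively. It remains to let $M'\uparrow M$.

\subsection{Failure of the log-Sobolev inequality at the critical variance}\label{sec:noLSI}

Let $0=x_0<x_1<\dots$ with $x_k\ge k$. Put $w_k=2^{-k}e^{-x_k^2/2}$ for $k\ge1$, and $w_0=1-\sum_{k\ge1}w_k$. Choose the $x_k$ inductively, so large that
\[
\PP(Z\ge x_{k-1}+2)\log\frac1{3w_k}\ge k.
\]
The measure $m=\sum_kw_k\delta_{x_k}$ satisfies $\int e^{x^2/2}dm\le2$. By Corollary~\ref{cor:gauss}, $\mu=m*\gamma$ satisfies $\TT$.

Let $y_k=x_k+x_{k-1}+1$. Then
\[
\mu([y_k,\infty))\le\PP(Z\ge x_k+1)+\sum_{j\ge k}w_j\le3w_k,
\]
while $\mu([y_k+1,\infty))\ge w_k\PP(Z\ge x_{k-1}+2)$. Take a smooth function $u$ with $|u'|\le2$ which vanishes on $(-\infty,y_k]$ and equals $1$ on $[y_k+1,\infty)$. Then $\mu(u'^2)\le12w_k$. By Jensen's inequality,
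\[
\int u^2\log\frac{u^2}{\mu(u^2)}\,d\mu\ge\mu(u^2)\log\frac1{\mu(u\ne0)}\ge kw_k.
\]
Since $k$ is arbitrary, $\mu$ does not satisfy the log-Sobolev inequality.

\end{document}
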